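\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Monochromatic lines in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A line determined by a set of red and blue points is monochromatic if all the points on it have the same colour. The Motzkin--Rabin theorem provides one such line whenever the set is not collinear. We prove that there are quadratically many: for some absolute constant $c>0$, every set of $n$ red and blue points in the plane with at most $n/1000$ collinear determines at least $cn^2$ monochromatic lines. With $n/2$ points collinear there may be just one. We also show that $b$ non-collinear blue points and at most $0.426\,b$ red points always determine a blue line. This improves the constant $1/3$ in a problem of Gr\"unbaum and Motzkin and of Erd\H os and Purdy.
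\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a set of $n$ points in the real plane, each coloured red or blue. The lines \emph{determined} by $P$ are those through at least two of its points. Such a line is \emph{monochromatic} if the points of $P$ on it all have one colour, and \emph{bichromatic} otherwise.In 2003 Kleitman and Pinchasi~\cite{KP} proposed to recover the plane case of the de~Bruijn--Erd\H os theorem by counting the two kinds of line separately. They conjectured that there are at least $n-1$ bichromatic lines when the colour classes differ in size by at most one and neither is collinear. This was proved by Payne~\cite{Payne}. The one remaining line comes from the following theorem~\cite{Motzkin,Chakerian}.

\begin{theorem}[Motzkin and Rabin]\label{MR}
If $P$ is not collinear, then some line determined by $P$ is monochromatic.
\end{theorem}

In general there is no second such line. Take the vertices of a regular $m$-gon in blue, and the $m$ points at infinity on its sides and diagonals in red. Only the line at infinity is monochromatic, and a projective transformation moves the example into $\R^2$. Here half of the points are collinear. Without colours, Beck~\cite{Beck} and Szemer\'edi and Trotter~\cite{ST} showed that a very long line is the only thing that can keep the number of lines from being quadratic.

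\begin{theorem}[Beck]
There is a constant $c>0$ such that $n$ points in the plane, at most $cn$ of them collinear, determine at least $cn^2$ lines.
\end{theorem}

When the colour classes are balanced, a positive proportion of the lines are bichromatic; see Pach and Pinchasi~\cite{PP}. Monochromatic lines are harder to find, because one red point can spoil linearly many blue lines. Bhore and Swanepoel~\cite{BS} recently studied their number, and gave a quadratic lower bound for sets with no four points collinear. Our main result is a Beck-type theorem for monochromatic lines.

\begin{theorem}\label{mainthm}
There is a constant $c>0$ with the following property. If $P$ is a set of $n$ red and blue points in the plane with at most $n/1000$ collinear, then $P$ determines at least $cn^2$ monochromatic lines.
\end{theorem}

Nothing is assumed about the sizes of the colour classes. The polygon example shows that $1/1000$ cannot be raised to $1/2$. We do not know whether every smaller constant is admissible, and our proof gives no explicit value of $c$.

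The theorem is special to two colours. A real cubic curve contains $3m$ points, labelled by $\Z/3m\Z$, such that three of them (counted with multiplicity) are collinear exactly when their labels sum to $1$. Colouring by the label modulo $3$ leaves no monochromatic line at all, although no four points are collinear.

One may also ask how many red points are needed to spoil all the blue lines. This problem is due to Gr\"unbaum and Motzkin and, independently, to Erd\H os and Purdy~\cite{EP}; see~\cite{Pinchasi} for its history. For $b$ non-collinear blue points, Pinchasi~\cite{Pinchasi} proved that $(b-1)/3$ red points are necessary, and Han's bound~\cite{Han} in the weak Dirac problem raises this to $(b+3)/3$. Our second result improves the constant from $1/3$ to $(2+\sqrt2)/8=0.4267\ldots$.

\begin{theorem}\label{piercing}
Take $b$ non-collinear blue points and $r$ further red points in the real or complex plane. If every line through two blue points contains a red point, then
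\[ r\geq \frac{2+\sqrt2}{8}\,(b+3). \]
\end{theorem}

The proof of Theorem~\ref{mainthm} runs as follows. Suppose there are $o(n^2)$ monochromatic lines. By Chakerian's argument~\cite{Chakerian} for Theorem~\ref{MR}, the dual arrangement then looks, almost everywhere, like a tiling of the plane by rectangles. As in Green and Tao~\cite{GT}, we work in large patches that are free of defects. In Section~\ref{sec:flat} we show that such a patch has fewer crossings between lines of the same colour than between lines of different colours, by a fixed factor. The tools are the key lemma in Ungar's theorem on directions~\cite{Ungar} and a passage to a scaling limit. Over the whole arrangement, however, pairs of the same colour are essentially at least as numerous as pairs of different colours, a fact also exploited in~\cite{KP,PP,Payne}. In Section~\ref{sec:large} we show that only very long lines can make up the difference. Theorem~\ref{piercing} is proved in Section~\ref{sec:few}, independently of the rest.

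\section{Preliminaries}

Until Section~\ref{sec:few} we work with the arrangement of $n$ red and blue lines in the real projective plane that is dual to $P$. Its vertices correspond to the lines determined by $P$. Let $t_k$ be the number of vertices on exactly $k$ lines, and let $M$ be the number of monochromatic vertices.

The Szemer\'edi--Trotter theorem~\cite{ST} states that $\sum_{j\geq k}t_j=O(n^2/k^3+n/k)$ for $k\geq2$. Summation by parts gives, for $h\geq2$ and $0<\eps<1$,
\begin{equation}\label{tails}
\sum_{k>h}k\,t_k=O\Big(\frac{n^2}{h^2}+n\log n\Big),\qquad
\sum_{h<k\leq\eps n}k^2t_k=O\Big(\frac{n^2}{h}+\eps n^2\Big).
\end{equation}

A \emph{corner} is the angle between two consecutive edges at a vertex. It is \emph{mixed} if the two edges have different colours. Let $c_v$ and $c_F$ be the numbers of mixed corners at a vertex $v$ and in a face $F$. Write $|F|$ for the number of corners of $F$, and put $e_F=2|F|-4-c_F$. The next lemma is Chakerian's proof of Theorem~\ref{MR}.

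\begin{lemma}\label{euler}
If $P$ is not collinear, then
\[ \sum_{v\ \mathrm{bichromatic}}(c_v-4)+\sum_F e_F=4M-4, \]
and every term on the left is non-negative.
\end{lemma}

\begin{proof}
Since $\sum_vc_v=\sum_Fc_F$, Euler's formula gives $\sum_v(c_v-4)+\sum_Fe_F=-4$, where $v$ ranges over all vertices. A monochromatic vertex has $c_v=0$, and a bichromatic one has $c_v\geq4$. For a face, $|F|\geq3$, and $c_F$ is even and at most $|F|$. Hence $e_F\geq0$.
\end{proof}

We also need two facts about vectors. For a finite family of vectors $u_i\in\R^2$, its \emph{determinant sum} is $\sum_{i<j}|\det(u_i,u_j)|$. If the family is split into groups, the \emph{inner sum} of the splitting is the total of the determinant sums of the groups. Groups may be empty.

\begin{lemma}\label{cone}
Let $u_i=x_ie+y_ie'$, where $e,e'\in\R^2$ and $x_i,y_i\geq0$. Let $D$ be the determinant sum, and put $A=(\sum x_i)(\sum y_i)|\det(e,e')|$. Then $D\leq A$, and there is a splitting into two groups with inner sum at most $\sqrt{A(A-D)}$.
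\end{lemma}

\begin{proof}
If $A=0$ then $D=0$. Otherwise we rescale so that $\sum x_i=\sum y_i=|\det(e,e')|=1$. With $m_i=\min\{x_i,y_i\}$,
\[ 1-D=\sum_{i,j}\min\{x_iy_j,\,x_jy_i\}\geq\Big(\sum_im_i\Big)^2 . \]
In particular $D\leq A$. Split the family according to whether $x_i\leq y_i$. By the inequality $D\leq A$, a group $I$ has determinant sum at most $(\sum_Ix_i)(\sum_Iy_i)$. For each of our two groups this is at most $\sum_Im_i$. So the inner sum is at most $\sum_i m_i\leq\sqrt{1-D}$.
\end{proof}

\begin{lemma}\label{vectors}
Take finitely many red vectors $(p_i,f_i)$ with sum $(1,0)$, and finitely many blue vectors $(g_j,q_j)$ with sum $(0,1)$. Suppose that $p_i,q_j\geq0$ and $p_iq_j\geq f_ig_j$ for all $i,j$, and that
\[ F:=\sum_{f_i>0}f_i\leq\frac12,\qquad G:=\sum_{g_j>0}g_j\leq\frac12 . \]
Let $D$ be the red determinant sum plus the blue determinant sum. Then $D\leq1$. Moreover, one colour can be split into four groups and the other into two, with total inner sum at most $\sqrt{1-D}$.
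\end{lemma}

\begin{proof}
The statement is symmetric under exchanging both the colours and the coordinates. We first arrange that there are $\kappa,\lambda\geq0$ with
\begin{equation}\label{speeds}
\kappa f_i\leq p_i,\qquad -\lambda f_i\leq p_i,\qquad -\lambda q_j\leq g_j\leq\kappa q_j
\end{equation}
for all $i,j$, and with $S:=\kappa\lambda/(\kappa+\lambda)\leq1/2$, where $0/0$ means $0$. If $G=0$, then every $g_j$ vanishes and we take $\kappa=\lambda=0$. If $F=0$ we exchange the colours and do the same. Otherwise the hypothesis $p_iq_j\geq f_ig_j$ shows that \eqref{speeds} has a solution with $\kappa,\lambda>0$. Exchanging the colours replaces $\kappa,\lambda$ by their reciprocals and $S$ by $1/(\kappa+\lambda)$. The product of these two values of $S$ is at most $1/4$, so one of them is at most $1/2$.

We apply Lemma~\ref{cone} to three families. The blue vectors lie in the cone spanned by $(\kappa,1)$ and $(-\lambda,1)$, and have $A=S$. The red vectors with $f_i>0$ lie in the cone spanned by $(1,0)$ and $(\kappa,1)$. If their sum is $(p,F)$, they have $A=A_+:=F(p-\kappa F)$. The other red vectors have sum $(1-p,-F)$ and lie in the cone spanned by $(1,0)$ and $(\lambda,-1)$, so they have $A=A_-:=F(1-p-\lambda F)$. Pairs with one vector in each red family contribute exactly $pF+(1-p)F=F$ to $D$. Thus
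\[ D=F+D_++D_-+D_0, \]
where $D_+\leq A_+$, $D_-\leq A_-$ and $D_0\leq S$ are the determinant sums of the three families.

Put $t=\kappa+\lambda$. We claim that
\[ F+A_++A_-+S=2F-tF^2+S\leq1 . \]
If $t\leq2$, then $F\leq1/2$ gives $2F-tF^2\leq1-t/4$, while $S\leq t/4$. If $t>2$, then $2F-tF^2\leq1/t<1/2$, while $S\leq1/2$. This proves the claim, and hence
\[ 1-D\geq(A_+-D_+)+(A_--D_-)+(S-D_0)\geq0 . \]
Split each family in two by Lemma~\ref{cone}. By the Cauchy--Schwarz inequality, the total inner sum is at most $\sqrt{(A_++A_-+S)(1-D)}\leq\sqrt{1-D}$.
\end{proof}

\section{Flat patches}\label{sec:flat}

A \emph{tile} is an axis-parallel rectangle whose corners have integer coordinates. We always write $a$ for its height and $b$ for its width. In each tile we draw $a$ red segments through the centre, joining the midpoints of the unit edges on the left side to those on the right side. We also draw $b$ blue segments through the centre, joining the midpoints of the unit edges on the bottom to those on the top. A tile thus models a vertex with $a$ red and $b$ blue lines. Pictures of this kind are familiar from the theory of reduced words~\cite{Elnitsky}.

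When tiles have disjoint interiors, the segments join up into red and blue \emph{wires}. Red wires are oriented rightwards and blue wires upwards. A \emph{weave of order $K$} is a family of tiles with disjoint interiors such that
\begin{itemize}
\item the tiles cover $[-K,2K]^2$;
\item all sides have length at most $k:=K^{3/4}$;
\item no two wires of the same colour pass through two common tiles.
\end{itemize}
Fix an irrational $\theta\in(0,1/2)$. By \emph{grid lines} we mean the lines $x=i+1/4$ and $y=j+\theta$, where $i,j\in\Z$. They miss the centres of tiles, and no wire passes through the intersection of two of them. Put $Q=[1/4,K+1/4]\times[\theta,K+\theta]$. The aim of this section is the following bound.

\begin{proposition}\label{weaveprop}
In any weave of order $K$, the tiles centred in $Q$ satisfy
\[ \sum\left(\binom a2+\binom b2\right)\leq\Big(1-\frac1{450}+o(1)\Big)K^2, \]
where the $o(1)$ term depends only on $K$ and tends to $0$ as $K\to\infty$.
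\end{proposition}

We assume that $K$ is large. Every statement below about red wires has a blue counterpart, obtained by exchanging the axes.

A tile \emph{straddles} the level $j\in\Z$ if the line $y=j$ meets its interior. Its \emph{order} at that level is the distance from $y=j$ to the nearer of its horizontal sides. The orders of a tile, summed over all levels, come to $\floor{a^2/4}$. The next lemma is a local form of Ungar's argument~\cite{Ungar}.

\begin{lemma}\label{ungar}
Let $T$ and $T'$ be distinct tiles within distance $k$ of $Q$ that straddle the same level, with orders $d$ and $d'$. Then their left sides are at horizontal distance at least $d+d'$.
\end{lemma}

\begin{proof}
Think of each tile as reversing the order of its red wires in its first column, and leaving them in place in its other columns. In each column, then, some disjoint blocks of consecutive rows are reversed. Say $T$ acts in column $0$ and $T'$ in column $t\geq1$.

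After column $0$, the $d$ rows on each side of the level hold wires of $T$. No later block contains two wires of $T$. So in each column, a run of consecutive rows holding wires of $T$ loses at most its top and bottom rows. Hence the two rows next to the level hold wires of $T$ after column $c$, whenever $0\leq c\leq\min\{d-1,t-1\}$. Running the same argument backwards, these two rows hold wires of $T'$ after column $c$ whenever $\max\{t-d',0\}\leq c\leq t-1$. If $t<d+d'$, some $c$ satisfies both conditions. Then two red wires pass through both $T$ and $T'$, a contradiction.
\end{proof}

\begin{lemma}\label{counts}
The following hold in any weave of order $K$.
\begin{enumerate}
\item[(i)] A vertical grid segment of length $L$ in $Q$ is crossed by red wires $L+O(k)$ times, always rightwards.
\item[(ii)] A horizontal grid segment of length $L$ in $Q$ is crossed upwards by red wires at most $L/2+O(k)$ times. The number of downward crossings differs from the number of upward crossings by $O(k)$.
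\item[(iii)] For an axis-parallel rectangle of area $A$ in $Q$, each of the sums
\[ \sum ab,\qquad \sum2(a+b-2),\qquad \sum2\floor{a^2/4}, \]
taken over the tiles centred in the rectangle, is at most $A+O(kK)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), a vertical grid line crosses each red segment of each tile that it meets.

For (ii), consider the line $y=j+\theta$. In a tile of order $d$ at level $j$, it is crossed upwards by exactly $d$ red segments and downwards by exactly $d$. In other tiles it is not crossed by red segments. By Lemma~\ref{ungar}, applied to consecutive tiles, the orders of the tiles that straddle level $j$ along a stretch of length $L$ sum to at most $L/2+O(k)$.

Summing this last bound over the levels gives the third estimate in (iii). The first estimate is a comparison of areas. For the second, note that $2(a+b-2)$ is the number of lattice points lying in the relative interiors of the sides of a tile. No lattice point is counted for two tiles, since those tiles would share two wires of the same colour.
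\end{proof}

Lemma~\ref{counts} is enough to control tiles with few wires. For the others we have the following inequality.

\begin{lemma}\label{tileineq}
Split the red segments of a tile into four groups and its blue segments into two groups. If $w$ pairs of segments lie in a common group, then
\[ \binom a2+\binom b2\leq(a+b-2)+\frac34\floor{\frac{a^2}4}+\frac52\,w . \]
\end{lemma}

\begin{proof}
Write $w=w_1+w_2$, counting the red and the blue pairs separately. By convexity, $w_1\geq a(a-4)/8$ and $w_2\geq b(b-2)/4$. Hence $\binom{b-1}2\leq2w_2$. For $a\leq4$ we have $\binom{a-1}2\leq\frac34\floor{a^2/4}$. For $a\geq5$,
\[ \frac34\floor{\frac{a^2}4}+\frac52\,w_1\geq\frac{8a^2-20a-3}{16}\geq\binom{a-1}2 . \]
Finally, $\binom a2+\binom b2=(a+b-2)+\binom{a-1}2+\binom{b-1}2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{weaveprop}]
Take any sequence of weaves with $K\to\infty$, along which the sum in the proposition, divided by $K^2$, tends to a limit $\Sigma$. By Lemma~\ref{counts}(iii) these ratios are bounded, so it suffices to show that $\Sigma\leq1-1/450$. We pass to subsequences freely.

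\emph{Classes.} An \emph{arc} is a component of the intersection of a wire with $Q$. It is a simple oriented curve with both ends on the boundary of $Q$, and two arcs of one colour cross at most once. Fix a positive integer $s$, and cut each side of $Q$ into $s$ equal intervals. Sort the arcs into \emph{classes} by their colour, the interval where they start, and the interval where they end. The list of classes does not depend on $K$.

Call two classes of the same colour \emph{separated} if no interval is used by both. Two arcs of one colour cross exactly when their ends alternate around the boundary, and the cyclic order of the ends determines the sign of the crossing. So all crossings between two separated classes have the same sign. By Lemma~\ref{counts}, each interval contains $O(K/s+k)$ ends. Therefore
\begin{equation}\label{close}
\text{at most $O(K^2/s)+o(K^2)$ pairs of arcs have ends in a common interval.}
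\end{equation}
All crossings between red and blue arcs also have the same sign. Indeed, a red segment has direction $(b,\delta)$ with $|\delta|<a$, a blue segment in the same tile has direction $(\delta',a)$ with $|\delta'|<b$, and $ab-\delta\delta'>0$.

\emph{The limit.} For a class $U$ and a point $z\in Q$ on a grid line, let $h_U(z)$ be the number of arcs of $U$ that have $z$ on their left. By Lemma~\ref{counts}, $h_U=O(K)$, and the total variation of $h_U$ along a grid segment of length $L$ is at most $L+O(k)$. Rescale $Q$ to the unit square. Since $k=o(K)$, we may assume by the Arzel\`a--Ascoli argument that each $h_U/K$ converges uniformly to a Lipschitz function $H_U$. Define, almost everywhere,
\[ u_U=(\partial_yH_U,\,-\partial_xH_U). \]
The flux of $u_U$ through an axis-parallel segment is the limit of the net number of arcs of $U$ crossing that segment, divided by $K$.

Write $u_U=(p_U,f_U)$ for red classes and $u_W=(g_W,q_W)$ for blue classes. By Lemma~\ref{counts}(i) and (ii), at almost every point we have $p_U\geq0$, the red vectors sum to $(1,0)$, and $\sum_{U\in\mathcal I}f_U\leq1/2$ for every set $\mathcal I$ of red classes. The corresponding statements hold for blue.

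For each pair of classes $U,U'$, possibly equal, place a mass $1/K^2$ at a tile centre for every pair of arcs, one from $U$ and one from $U'$, that cross there. By Lemma~\ref{counts}(iii), the mass of any axis-parallel rectangle is at most a constant times its area, plus $o(1)$. We may therefore assume that these measures converge weakly to measures with bounded densities $c_{UU'}$. For $U\neq U'$ we may assume the same for the measures in which each crossing is counted with its sign.

We claim that the limiting signed density is $\det(u_U,u_{U'})$. Let $R$ be a rectangle bounded by grid lines. Following each arc of $U'$ through $R$, we see that the signed number of crossings in $R$ equals the sum of $h_U$ over the points where arcs of $U'$ leave $R$, minus its sum over the points where they enter $R$. This is the Stieltjes integral $\oint_{\partial R}h_U\,dh_{U'}$, taken anticlockwise. The functions $h_U/K$ and $h_{U'}/K$ converge uniformly and have bounded variation on $\partial R$. So, as $R$ converges to a given axis-parallel rectangle $R_0$, the integral divided by $K^2$ converges to
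\[ \oint_{\partial R_0}H_U\,dH_{U'}=\int_{R_0}\det(\nabla H_U,\nabla H_{U'})=\int_{R_0}\det(u_U,u_{U'}), \]
by Green's theorem for Lipschitz functions. This proves the claim.

It follows that, almost everywhere, $p_Uq_W\geq f_Ug_W$ for red $U$ and blue $W$. Thus the vectors at almost every point satisfy the hypotheses of Lemma~\ref{vectors}. Let $D$ be the quantity defined there, now a function on the unit square. It also follows that $c_{UU'}\geq|\det(u_U,u_{U'})|$, with equality for separated classes. So the sum of $c_{UU'}$ over all unordered pairs of classes of the same colour, equal classes included, can be written as $D+E$ with $E\geq0$. By the definition of $\Sigma$ and by \eqref{close},
\begin{equation}\label{integrals}
\Sigma=\int(D+E),\qquad \int E=O(1/s).
\end{equation}

\emph{A pointwise bound.} Fix a splitting of the red classes into four groups and the blue classes into two. Let $I$ be the total inner sum of the corresponding splitting of the vectors. The density of crossings within groups is at most $I+E$. Sum Lemma~\ref{tileineq} over the tiles centred in a rectangle, apply Lemma~\ref{counts}(iii), and let $K\to\infty$. As the rectangle is arbitrary, we get
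\[ D+E\leq\frac12+\frac38+\frac52(I+E) \]
almost everywhere. The same holds with the colours exchanged. There are only finitely many splittings, so at almost every point we may use the one supplied by Lemma~\ref{vectors}. This gives
\[ D\leq1\qquad\text{and}\qquad D\leq\frac78+\frac52\sqrt{1-D}+\frac32E . \]
If $E\leq1/500$, then $D\leq1-1/450$, because
\[ \frac78+\frac52\sqrt{\frac1{450}}+\frac3{1000}<0.996<1-\frac1{450}. \]
If $E>1/500$, then $D\leq1<1-1/450+2E$. In both cases $D+E\leq1-1/450+3E$. By \eqref{integrals}, $\Sigma\leq1-1/450+O(1/s)$. Since $s$ is arbitrary, the proposition follows.
\end{proof}

\section{Large counterexamples}\label{sec:large}

We now prove Theorem~\ref{mainthm}. If it fails, then there is a sequence of sets $P$, each with at most $n/1000$ points collinear, for which $M/n^2\to0$. Since $M\geq1$ by Lemma~\ref{euler}, we have $n\to\infty$. In this section $o(\cdot)$ refers to this sequence, with all other parameters fixed. Let there be $n_1$ red and $n_2$ blue lines in the dual arrangement. At a vertex, $a$ and $b$ denote the numbers of red and blue lines.

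Call a vertex \emph{regular} if $c_v=4$, and \emph{irregular} otherwise. Call a face \emph{singular} if $e_F>0$ or if it has an irregular vertex.

\begin{lemma}\label{fewdefects}
There are $o(n^2)$ irregular vertices, and $\sum_{F\ \mathrm{singular}}|F|=o(n^2)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{euler} there are $O(M)$ irregular vertices. By \eqref{tails}, for any $h\geq2$ they have $O(hM+n^2/h^2+n\log n)$ corners in total. As $h$ is arbitrary, this number is $o(n^2)$. Every face has $|F|\leq e_F+4$. So the singular faces with $e_F=0$ contribute $o(n^2)$ to the sum, and those with $e_F>0$ contribute at most $5\sum e_F=O(M)$.
\end{proof}

Around a regular vertex we see, in cyclic order, $a$ red edges, $b$ blue edges, $a$ red edges and $b$ blue edges. Associate with it a tile of height $a$ and width $b$, whose unit boundary edges correspond to these edges in order. Whenever an edge of the arrangement joins two regular vertices, glue the two corresponding unit edges, as in the dual cell complex.

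The result is a surface $X$ made of unit squares. There are at most $n_1n_2$ squares, since a tile has one for each red--blue pair of lines through its vertex. Vertical edges are glued to vertical edges, and horizontal to horizontal. Each wire follows a line of the arrangement.

The lattice points on the boundary of a tile correspond to the corners at its vertex. The angle of the tile at such a point is $\pi/2$ for a mixed corner, and $\pi$ otherwise. So a non-singular face $F$ gives an interior point of $X$ with total angle $\pi|F|-\frac\pi2c_F=2\pi$. Call a square \emph{bad} if one of its corners corresponds to a singular face. By Lemma~\ref{fewdefects} there are $o(n^2)$ bad squares. A square that is not bad has a neighbour across each side, and exactly four squares meet at each of its corners.

Fix a small $\eps>0$ and put $h=\lceil1/\eps\rceil$. Call a regular vertex, or its tile, \emph{small} if $a+b\leq h$.

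\begin{lemma}\label{smallpairs}
With an absolute implied constant,
\[ \sum_{v\ \mathrm{small}}\left(\binom a2+\binom b2\right)\leq\Big(1-\frac1{450}\Big)n_1n_2+O(\eps n^2)+o(n^2). \]
\end{lemma}

\begin{proof}
Give each square of a small tile the weight $\big(\binom a2+\binom b2\big)/ab$, which is at most $h$. Give all other squares weight $0$. We have to bound the total weight. Fix an integer $K$ that is large in terms of $\eps$. If $\min\{n_1,n_2\}\leq9K$, then there are only $O(Kn)$ squares and we are done. So assume that $n_1,n_2>9K$. Call a tile \emph{large} if it has a side longer than $K^{3/4}$.

A \emph{framed square} is a square of $X$ together with a choice of positive horizontal and vertical directions. Each square has four framings. For a framed square $\omega$ and $i,j\in\Z$, let $\omega(i,j)$ be the framed square reached by moving $i$ steps horizontally and then $j$ steps vertically, if this is possible. For fixed $i$ and $j$, the map $\omega\mapsto\omega(i,j)$ is injective.

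Say that $\omega$ is \emph{flat} if $\omega(i,j)$ exists and is not bad whenever $|i|,|j|\leq4K$. If $\omega$ is not flat, then one of these $\omega(i,j)$ exists and is bad. By injectivity, only $o(n^2)$ framed squares fail to be flat. If $\omega$ is flat, then horizontal and vertical steps commute at each $\omega(i,j)$. So these squares fit together to give a local isometry from a plane square of side $8K+1$ into $X$. The tiles of $X$ pull back to a tiling of the plane square, in which tiles at the boundary may be cut off.

In this tiling, no two red wires pass through two common tiles. Otherwise both tiles would represent the unique vertex where the two corresponding red lines meet. Between these tiles, each of the two wires would go all the way around its projective line. It would cross every blue line, and so travel a horizontal distance of at least $n_2>9K$, which is impossible. The same argument applies to blue wires.

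Call $\omega$ \emph{clean} if it is flat, lies in a small tile, and none of the squares $\omega(i,j)$ with $|i|,|j|\leq4K$ lies in a large tile. Suppose $\omega$ is flat and lies in a small tile, but is not clean. Choose a piece of a large tile in the pulled-back tiling, and let $\omega(i,j)$ be the square of that piece nearest to $\omega$. This square lies along the boundary of the large tile, and it is a corner square of the tile unless $i=0$ or $j=0$. By injectivity, one large tile accounts for $O(K^2+K(a+b))$ such $\omega$. By the Szemer\'edi--Trotter theorem and \eqref{tails},
\[ \sum_{k>K^{3/4}}(K^2+Kk)\,t_k=O(K^{-1/4}n^2)+o(n^2). \]
As $K$ is large, the framed squares that are not clean have total weight $O(\eps n^2)+o(n^2)$.

Now let $\omega$ be clean, let $0\leq i,j<K$, and put $\omega'=\omega(-i,-j)$. Choose plane coordinates, agreeing with the framing, in which $\omega'$ is $[0,1]^2$. The tiles meeting $[-K,2K]^2$ are not cut off, and they form a weave of order $K$. We apply Proposition~\ref{weaveprop}. The squares in $[0,K]^2$ that belong to small tiles not centred in $Q$ have total weight $O(h^2K)$. So, as $K$ is large, the squares $\omega'(i',j')$ with $0\leq i',j'<K$ have total weight at most $(1-1/450+\eps)K^2$.

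There are at most $4n_1n_2$ possibilities for $\omega'$, and $\omega=\omega'(i,j)$. Summing over all triples $(\omega,i,j)$ and dividing by $K^2$, we find that the clean framed squares have total weight at most $4n_1n_2(1-1/450+\eps)$. Each square has four framings, so the lemma follows.
\end{proof}

It remains to count all the pairs of lines of the same colour, according to the vertex where they meet. Lemma~\ref{smallpairs} deals with the small vertices. Irregular vertices on at most $h$ lines contribute $o(n^2)$, by Lemma~\ref{fewdefects}. Vertices on more than $h$ and at most $\eps n$ lines contribute $O(\eps n^2)$, by \eqref{tails}.

Finally, for large $n$ there are $O(1/\eps)$ vertices on more than $\eps n$ lines. Two vertices share at most one line, so the multiplicities of these vertices sum to at most $n+O(1/\eps^2)$. Each multiplicity is at most $n/1000$. These vertices therefore contribute at most $n^2/2000+o(n^2)$. Altogether,
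\[ \binom{n_1}2+\binom{n_2}2-\Big(1-\frac1{450}\Big)n_1n_2\leq\frac{n^2}{2000}+O(\eps n^2)+o(n^2). \]
The left-hand side equals
\[ \frac{(n_1-n_2)^2}2+\frac{n_1n_2}{450}-\frac n2\ \geq\ \frac{n^2}{1800}-\frac n2 . \]
For small enough $\eps$ and large $n$ this is a contradiction, and Theorem~\ref{mainthm} is proved. \qed

\section{Few red points}\label{sec:few}

We return to points, and prove Theorem~\ref{piercing}. We use the following consequence of Barthe's theorem on radial isotropic position~\cite{Barthe}. A self-contained proof of this form is given by Kroeker and Lund~\cite[Section~2.1 and its appendix]{KL}.

\begin{theorem}[Barthe]\label{barthe}
Let $v_1,\ldots,v_b$ be non-zero vectors spanning $\C^3$, such that each subspace $W$ contains at most $\frac b3\dim W$ of them. For every $\eta>0$ there is an invertible linear map $A$ such that the vectors $u_i=Av_i/\|Av_i\|$ satisfy
\[ \sum_i|\langle u_i,x\rangle|^2\leq\frac b3+\eta\qquad\text{for every unit vector }x. \]
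\end{theorem}

De~Borbon and Panov~\cite{dBP}, and also Kroeker and Lund~\cite{KL}, combine this normalisation with a second moment estimate on each line. That yields Langer's inequality, on which Han's bound rests. What we add is to normalise the blue points alone, and then to include the red points in the estimate with a smaller weight.

\begin{proof}[Proof of Theorem~\ref{piercing}]
It suffices to work over $\C$. Suppose first that some line contains more than $2b/3$ blue points. Then $b\geq4$. A blue point off this line is joined to these points by distinct lines, each carrying its own red point. So $r\geq(2b+1)/3$, which is more than we need.

Otherwise, represent the points by vectors in $\C^3$ and apply Theorem~\ref{barthe} to the blue ones. Apply the same map $A$ to the red vectors and normalise them. Let $S_1$ be the sum of $|\langle u,u'\rangle|^2$ over ordered pairs of distinct blue unit vectors. Let $S_2$ be the sum of $|\langle u,x\rangle|^2$ over blue $u$ and red $x$. Then
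\begin{equation}\label{global}
S_1\leq b\Big(\frac b3+\eta\Big)-b,\qquad S_2\leq r\Big(\frac b3+\eta\Big).
\end{equation}

Put $t=2-\sqrt2$, so that $t^2/2=2t-1$. Consider a line with blue vectors $u_1,\ldots,u_k$, where $k\geq2$, and choose a red vector $x$ on it. The Hermitian matrix $\sum_iu_iu_i^*+t\,xx^*$ has rank two and trace $k+t$. So the trace of its square is at least $(k+t)^2/2$. Expanding this trace gives
\begin{align*}
\sum_{i\neq j}|\langle u_i,u_j\rangle|^2+2t\sum_i|\langle u_i,x\rangle|^2
&\geq\frac{(k+t)^2}2-k-t^2\\
&=\binom k2+(k-2)\Big(t-\frac12\Big)\geq\binom k2 .
\end{align*}
Sum over all lines determined by the blue points. Each pair of points lies on only one line, so $S_1+2tS_2\geq\binom b2$. Comparing with \eqref{global} and letting $\eta\to0$, we obtain
\[ \frac{b^2}3-b+\frac{2trb}3\geq\frac{b(b-1)}2 . \]
Hence $r\geq(b+3)/(4t)=(2+\sqrt2)(b+3)/8$.
\end{proof}

\end{document}
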